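\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Approximately Metrizable Graphs and Halin Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em consistent path system} $\cP$ in a graph prescribes one path for each pair of vertices, in such a way that subpaths of prescribed paths are prescribed too. Its {\em distortion} $\Delta(\cP)$, introduced by Cizma and Linial, is the infimum of those $\alpha$ for which some metric makes all its paths shortest up to a factor of $\alpha$. We determine which graphs force the distortion to be bounded: the consistent path systems on an arbitrary class of graphs have bounded distortion if and only if the class excludes some Halin graph as a minor. Excluding a Halin graph $H$ bounds the distortion by a polynomial in $|V(H)|$. Conversely, there are $n$-vertex Halin graphs with path systems of distortion $\Omega(\sqrt{\log n/\log\log n})$, so the distortion is unbounded already on cubic planar graphs of treewidth three. We also show that the graphs on which the distortion is always at most $t$ are closed under topological minors, and closed under minors up to a change in $t$.
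\end{abstract}

\section{Introduction}
Imagine a network in which a route $P_{u,v}$ has been fixed between every two vertices. The routes are {\em consistent} if a traveler on $P_{u,v}$ who passes through $x$ and $y$ follows $P_{x,y}$ between them. Unique shortest paths have this property, whatever the edge lengths. It is natural to ask in which networks the converse holds, so that consistency alone forces the routes to be shortest, or nearly shortest, for some lengths.

The exact form of this question is by now well understood. Cizma and Linial \cite{CL} call a graph {\em metrizable} if each of its consistent path systems consists of shortest paths for some positive edge lengths. They proved that outerplanar graphs are metrizable, and that large $3$-connected graphs never are. The structure of metrizable graphs was then worked out in \cite{CCL,Wa,LZL}. The variants with unique shortest paths and with partial systems are studied in \cite{CCL2} and by Bodwin \cite{Bo}.

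The approximate form was introduced in \cite{CL26}. A path system $\cP$ is {\em $\alpha$-metric} if there is a metric $\rho$ on its vertices with
\[\sum_{i=1}^{\ell}\rho(x_{i-1},x_i)\le\alpha\,\rho(x_0,x_\ell)\qquad\text{for all }(x_0,\dots,x_\ell)\in\cP,\]
and $\Delta(\cP)$ is the infimum of such $\alpha\ge1$. That paper shows that the largest value of $\Delta(\cP)$ over consistent systems on $n$ points is $\tilde\Theta(\sqrt n)$. It closes by asking about the role of the underlying graph. Write $\Delta(G)$ for the maximum of $\Delta(\cP)$ over the consistent path systems in a connected graph $G$. What is the structure of the graphs with $\Delta(G)\le t$? Are they closed under minors, or under topological minors?

We show that a single family of minors governs $\Delta(G)$. A {\em Halin graph} is obtained from a plane tree with at least four vertices and no vertex of degree two by joining its leaves into a cycle, in their cyclic order.

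\begin{theorem}\label{thm:main}
Let $\cG$ be any class of connected graphs. Then $\sup_{G\in\cG}\Delta(G)<\infty$ if and only if some Halin graph is a minor of no member of $\cG$.
\end{theorem}

No closure property of $\cG$ is assumed. A useful comparison is the conjecture of Gupta, Newman, Rabinovich and Sinclair \cite{GNRS}, which predicts that excluding {\em any} minor gives bounded distortion for embeddings of graph metrics into $\ell_1$. For path systems, planarity, bounded degree and bounded treewidth together do not suffice.

Both directions are quantitative. In Section~\ref{sec:upper} we prove that if $G$ has no $H$-minor for a Halin graph $H$, then
\[\Delta(G)\le |V(H)|^{O(1)}.\]
In Section~\ref{sec:lower} we prove that if $G$ contains as a minor the Halin graph $H_h$ built on the complete binary tree of height $h$, then
\[\Delta(G)\ge\Omega\big(\sqrt{h/\log h}\big).\]
In Section~\ref{sec:classes} we return to the closure questions, and extend Theorem~\ref{thm:main} to partial path systems.

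\section{Definitions and Background}\label{sec:background}
Graphs are finite and simple, and paths are simple. A set of vertices is {\em connected} if it induces a connected graph. We identify components with their vertex sets, and $N(U)$ is the set of vertices outside $U$ with a neighbor in $U$.

A {\em consistent path system} $\cP$ in a connected graph $G=(V,E)$ consists of one $uv$-path $P_{u,v}=P_{v,u}$ for all $u,v\in V$, such that $P_{x,y}$ is a subpath of $P_{u,v}$ whenever $x,y\in P_{u,v}$. We count the one-vertex paths as members. Thus two members are either disjoint or intersect in a common subpath. For a metric $\rho$ and a path $P=(x_0,\dots,x_\ell)$ put $\rho(P)=\sum_i\rho(x_{i-1},x_i)$.

Metrizability is inherited by topological minors \cite{CL}. The approximate statement holds too.

\begin{proposition}\label{prop:top}
If $H$ and $G$ are connected and $G$ contains a subdivision of $H$, then $\Delta(H)\le\Delta(G)$.
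\end{proposition}
\begin{proof}
Regard $V(H)$ as a subset of $V(G)$. For each $uv\in E(H)$ pick an edge $e_{uv}$ on the path that represents $uv$. Deleting these edges splits the subdivision into trees $F_u\ni u$, one for each $u\in V(H)$. Enlarge them to disjoint trees that cover $V(G)$.

Let $\cP$ be a consistent path system in $H$. The trees and the picked edges along $P_{u,v}$ form a tree $F_{u,v}$. For $x\in F_u$ and $y\in F_v$, let $P'_{x,y}$ be the $xy$-path in $F_{u,v}$. If $u',v'\in P_{u,v}$ then $F_{u',v'}\subseteq F_{u,v}$, so $\cP'$ is consistent. For $u,v\in V(H)$, the path $P'_{u,v}$ visits the vertices of $P_{u,v}$ in order. Hence $\rho(P_{u,v})\le\rho(P'_{u,v})$ for every metric $\rho$ on $V(G)$, and $\Delta(\cP)\le\Delta(\cP')$.
\end{proof}

\subsection{Halin Graphs and Treewidth}
Let $T_h$ be the complete binary tree of height $h$, which has $2^h$ leaves. Adding a path through the leaves from left to right gives a graph $B_h$. We call this path the {\em rim}. For $h\ge1$, let $H_h$ be $B_h$ together with a new vertex $o$ adjacent to the root and to both ends of the rim. Then $H_h$ is a cubic Halin graph on $2^{h+1}$ vertices. Like every Halin graph, it is planar and has treewidth three.

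\begin{observation}\label{obs:halin}
$H_h$ is a minor of $B_{h+2}$, and every Halin graph on $n$ vertices is a minor of $H_n$.
\end{observation}
\begin{proof}
In $B_{h+2}$, the subtree of the second grandchild of the root induces $B_h$. Contracting all other vertices to one gives $H_h$.

Given a Halin graph on $n$ vertices, split the non-leaf vertices of its tree, respecting the embedding, until all have degree three. Call one leaf $o$. The rest of the tree is a plane binary tree of height at most $n$, which we view as a top part of $T_n$. For each of its leaves, contract in $H_n$ the whole subtree rooted there. This gives the split graph, which contracts to the given one.
\end{proof}

We use three known facts about treewidth.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:edges} If $G$ has treewidth less than $k$, every $n$-vertex minor of $G$ has at most $kn$ edges.
\item\label{F:hit} If $G$ has treewidth less than $k$, and a family of connected sets in $G$ has no $s+1$ pairwise disjoint members, then some set of at most $sk$ vertices meets all its members \cite{RS}.
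\item\label{F:grid} If $H$ is planar, every graph with no $H$-minor has treewidth at most $|V(H)|^{O(1)}$. This is the polynomial grid theorem \cite{CC}, combined with the fact that $H$ is a minor of a grid of side $O(|V(H)|)$ \cite{RST}.
\end{enumerate}

A {\em path decomposition} of a graph is a sequence of vertex sets, called bags, such that each vertex lies in a nonempty interval of bags and each edge lies in some bag. The bags that a path meets form an interval. Suppose we attach to the graph a new graph whose old neighbors all lie in one bag $W$, and which has a path decomposition $W'_1,\dots,W'_s$. Placing $W\cup W'_1,\dots,W\cup W'_s$ right after $W$ gives a path decomposition of the result. We call this {\em insertion at $W$}.

\section{Upper Bounds}\label{sec:upper}
\begin{theorem}\label{thm:upper}
Let $k,h\ge2$. If a connected graph $G$ has treewidth less than $k$ and no $H_h$-minor, then $\Delta(G)\le(kh)^{O(1)}$. Consequently, if $G$ has no $H$-minor for a Halin graph $H$, then $\Delta(G)\le|V(H)|^{O(1)}$.
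\end{theorem}

The $O(\sqrt n)$ bound of \cite{CL26} is proved by partitioning the vertices into members of $\cP$, so that every member meets few parts, and making the parts very short. We ask for such a partition only within each of a sequence of layers, and let the scale of the metric double from one layer to the next.

\begin{lemma}\label{lem:layers}
Let $G$ have treewidth less than $k$ and no $H_h$-minor, where $k,h\ge2$, and let $\cP$ be a consistent path system in $G$. There are sets $\emptyset=L_{-1}\subseteq L_0\subseteq L_1\subseteq\cdots$, eventually equal to $V$, and a number $b\le(kh)^{O(1)}$ such that
\begin{enumerate}[label=(\roman*)]
\item if $u,v\in L_i$, then $P_{u,v}$ lies in $L_{i+1}$;
\item each layer $L_i\setminus L_{i-1}$ has a partition into members of $\cP$, such that every member of $\cP$ meets at most $b$ of its parts.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} from Lemma~\ref{lem:layers}]
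Let $\ell(v)$ be the index of the layer of $v$. If $u,v$ lie in the same part, let $\rho(u,v)$ be the number of edges of $P_{u,v}$ divided by $|V|$. Otherwise let $\rho(u,v)=2^{\ell(u)}+2^{\ell(v)}$. This is a metric, and $\rho(P_{u,v})=\rho(u,v)$ within a part.

Suppose that $u,v$ lie in different parts, and put $i=\max(\ell(u),\ell(v))$. The path $P_{u,v}$ lies in $L_{i+1}$, and it enters and leaves each part at most once. Its edges inside parts contribute less than $1$ in total. Hence
\[\rho(P_{u,v})\le1+2b\sum_{j=0}^{i+1}2^j\le 8b\cdot2^i\le8b\,\rho(u,v).\]
The second assertion follows from Observation~\ref{obs:halin} and \ref{F:grid}.
\end{proof}

To prove Lemma~\ref{lem:layers}, we first show that a graph of bounded pathwidth can serve as a single layer. We then use the excluded minor to produce such layers.

\subsection{Graphs of Bounded Pathwidth}
The next lemma is related to Filtser's scattering partitions \cite{Fi}, in which shortest paths up to a given length meet few clusters. Here there is no metric and no restriction on length.

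\begin{lemma}\label{lem:pw}
Let $\cP$ be a consistent path system in $G$. Let $\Gamma$ be a subgraph of $G$ with a path decomposition $W_1,\dots,W_s$ whose bags have size at most $p$, and let $\cQ$ consist of the members of $\cP$ that are paths of $\Gamma$. Then $V(\Gamma)$ can be partitioned into members of $\cQ$ so that every member of $\cQ$ meets at most $115p^4$ parts.
\end{lemma}
\begin{proof}
For an interval of indices $I=[a,b]$, write $V_I=\bigcup_{i\in I}W_i$ and $\partial I=W_a\cup W_b$. A vertex of $V_I\setminus\partial I$ occurs only in bags indexed by $I$, so all its $\Gamma$-neighbors lie in $V_I$. Let $r(I)\in\{0,\dots,p\}$ be the largest number of disjoint members of $\cQ$ each of which meets all bags indexed by $I$. By passing to minimal subpaths that meet both $W_a$ and $W_b$, these members can be taken inside $V_I$. Note that $r(J)\ge r(I)$ for $J\subseteq I$.

We produce a list of members of $\cQ$ by processing $[1,s]$, where processing an interval $I$ means the following.
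\begin{enumerate}
\item List $r(I)$ disjoint members inside $V_I$ that meet all bags indexed by $I$. These are the {\em lanes} of $I$.
\item Split $I$ from left to right into {\em cells}. Each cell is the shortest initial interval $J$ of what remains with $r(J)=r(I)$, or all that remains if there is no such $J$.
\item For each cell $J$, list all members of $\cQ$ inside $V_J$ with both ends in $\partial J$, including one-vertex paths. These are the {\em links} of $J$, and there are at most $p(2p+1)\le3p^2$ of them.
\item For each cell $J$ with more than one index, process the interval $J^-$ obtained by deleting its last index.
\end{enumerate}
Since $r(J^-)>r(I)$, the recursion has depth at most $p$. Every vertex lies on a listed path, because every bag is the last bag of some cell. The {\em owner} of a vertex is the first listed path that contains it. Our parts are the maximal subpaths of listed paths $R$ all of whose vertices are owned by $R$.

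Fix $Q\in\cQ$. We count the owners of its vertices. Call a processed interval {\em relevant} if one of its lanes, or a link of one of its cells, owns a vertex of $Q$. Suppose that $J^-$ is relevant because of the vertex $v\in Q$. Then $v\in V_J$, and $v$ lies on no link of $J$. So when we follow $Q$ from $v$ in the two directions, in at least one of them we never reach $\partial J$. Thus $Q$ has an end in $V_J\setminus\partial J$. For the cells at a given depth these sets are disjoint. Hence there are at most $1+2p\le3p$ relevant intervals.

Let $I$ be one of them. The vertices of $Q$ in $V_I$ form at most $2p$ maximal subpaths, since each contains a vertex of $\partial I$ unless it is all of $Q$. Each lane meets $Q$ in a subpath, so deleting the lanes leaves at most $3p$ subpaths. None of these meets all the bags of a cell $J$ with $r(J)=r(I)$, since together with the lanes it would give $r(J)>r(I)$. Only the last cell can have $r(J)\ne r(I)$, so each of these subpaths meets $V_J$ for at most two cells $J$. Therefore $I$ contributes at most $p+6p\cdot3p^2\le19p^3$ owners, and there are at most $57p^4$ owners in all.

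Finally, let $xy$ be an edge of $Q$ between different parts. Then $x$ and $y$ have different owners, since a common owner would contain the edge $P_{x,y}=xy$. The earlier of the two owners contains exactly one of $x,y$. As it meets $Q$ in a subpath, each owner accounts for at most two such edges. So $Q$ meets at most $1+114p^4$ parts.
\end{proof}

\subsection{Binary Trees Attached to Paths}
Throughout this subsection, $G$ has treewidth less than $k$ and $A\subseteq V$ is fixed. A {\em model} of a tree is a family of disjoint connected sets, one for each vertex of the tree, such that the sets of adjacent vertices are joined by an edge.

\begin{definition}
A connected set $U\subseteq V\setminus A$ is {\em $j$-rich} if for every $v\in U$ there is a model of $T_j$ inside $U$ whose root set contains $v$, and each of whose leaf sets has at least $2k$ neighbors in $A$.

A set $X\subseteq U$ is {\em $p$-thin in $U$} if $G[X]$ has a path decomposition with bags of size at most $p$ such that, for each component $C$ of $G[U\setminus X]$, some bag contains $N(C)\cap X$.
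\end{definition}

A connected set is $0$-rich exactly when it has at least $2k$ neighbors in $A$. A connected subset of $V\setminus A$ that contains a $j$-rich set is itself $j$-rich: take a shortest path in it from $v$ to the rich set, and add this path to the root set of a suitable model.

A rich set attached to a few paths yields a Halin minor. Divoux, Nguyen, Scott and Seymour \cite{DNSS} showed that a large binary tree with a path through many of its leaves, in any order, contains a large $B_j$ as a minor. We include a proof of the quantitative form that we need.

\begin{lemma}\label{lem:minor}
Suppose that $A$ is the union of the vertex sets of at most $q$ paths of $G$, and that $(4/3)^d\ge q\cdot4^{h+2}$. If there is a $d$-rich set, then $G$ has an $H_h$-minor.
\end{lemma}
\begin{proof}
Take a model of $T_d$ as in the definition. If $y$ of its leaf sets have together $z$ neighbors in $A$, then contracting them and applying \ref{F:edges} gives $2ky\le k(y+z)$, so $z\ge y$. By Hall's theorem we can assign to the leaf sets distinct neighbors in $A$. One of the paths covering $A$, say $R$, contains at least $2^d/q$ of these neighbors. Let $Z_0$ be the corresponding set of leaves of $T_d$, ordered along $R$.

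Call a subset of $Z_0$ {\em $0$-sorted} if it is a singleton. Call it {\em $(j+1)$-sorted} if it is the union of two $j$-sorted sets that lie below different children of a vertex of $T_d$, and one of which entirely precedes the other. The subtree spanned by a $j$-sorted set is a subdivision of $T_j$. Its model, together with $R$, gives a $B_j$-minor. By Observation~\ref{obs:halin}, it suffices to find an $(h+2)$-sorted set.

For $Z\subseteq Z_0$ and $u\in V(T_d)$, let $Z_u$ be the part of $Z$ in the subtree of $u$, and put
\[\Phi(Z)=\max_u\ |Z_u|\,(2/3)^{\operatorname{height}(u)},\]
where leaves have height $0$. Taking $u$ to be the root shows that $\Phi(Z_0)\ge4^{h+2}$. We prove by induction that if $\Phi(Z)\ge4^j$, then $Z$ has a $j$-sorted subset.

The case $j=0$ is clear. For $j\ge1$ the maximizing vertex $u$ is not a leaf. By maximality, each of its children has at most two thirds of $Z_u$ below it, and hence at least one third. Scan $Z_u$ in order, and stop as soon as at least half of the elements below one of the children have been seen. Let $Z'$ be the seen elements below that child, and $Z''$ the unseen elements below the other. Then $Z'$ precedes $Z''$, and both have size at least $|Z_u|/6$. So $\Phi(Z')$ and $\Phi(Z'')$ are at least $\frac16\cdot\frac32\,\Phi(Z)\ge4^{j-1}$, and induction applies to both.
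\end{proof}

In the absence of rich sets we obtain a linear structure. The next lemma is a rooted counterpart of the theorem of Groenland, Joret, Nadara and Walczak \cite{GJNW}, which bounds pathwidth in terms of treewidth and the height of a complete binary tree minor, and we use the same induction on the height. Thinness is essentially the rooted pathwidth of Hodor, La, Micek and Rambaud \cite{HLMR}.

\begin{lemma}\label{lem:thin}
If a connected set $U\subseteq V\setminus A$ is not $d$-rich, then there is a set $X$ that is $36k^2d$-thin in $U$, such that every component of $G[U\setminus X]$ has fewer than $2k$ neighbors in $A$.
\end{lemma}
\begin{proof}
For $d=0$ take $X=\emptyset$. For $d\ge1$, let ``rich'' mean $(d-1)$-rich. It suffices to find a $36k^2$-thin set $X_0$ that meets every rich subset of $U$. We can then apply induction to each component $C$ of $G[U\setminus X_0]$, and insert the resulting path decomposition at a bag that contains $N(C)\cap X_0$.

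Let $U_1,\dots,U_n$ be a largest family of disjoint rich subsets of $U$. If $n=0$ take $X_0=\emptyset$. Otherwise enlarge these sets, keeping them connected, until they partition $U$. We claim that the graph obtained from $G[U]$ by contracting each $U_i$ is a path. Suppose not, and let $v\in U$. Group the $U_i$ by their distance, in the contracted graph, from the one that contains $v$. Some group has at least two members. Take the first such group, and two members $U',U''$ of it. The union of the earlier groups is a connected set that contains $v$ and is adjacent to both $U'$ and $U''$. It serves as a root set above suitable models of $T_{d-1}$ in $U'$ and $U''$. Thus $U$ is $d$-rich, a contradiction.

Number the $U_i$ along this path, and unite them into consecutive blocks $Y_1,Y_2,\dots$ of $k+1$ sets each, the last block possibly having fewer. Blocks with an index out of range are empty. A block of $k+1$ sets does not contain $k+1$ disjoint paths from its first set to its last. Indeed, each of these paths would meet each of the $k+1$ sets. The unions of one path and one set would then be connected and pairwise intersecting, and no $k$ vertices would meet them all, contrary to \ref{F:hit}. By Menger's theorem, some $S_i\subseteq Y_i$ of size at most $k$ meets all paths in $Y_i$ from its first set to its last. For a shorter last block put $S_i=\emptyset$. A connected subset of $U$ that avoids all the $S_i$ lies in two consecutive blocks.

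By the maximality of $n$, the set $Y_i\cup Y_{i+1}$ contains at most $2k+2$ disjoint rich sets. By \ref{F:hit}, some $Z_i\subseteq Y_i\cup Y_{i+1}$ of size at most $4k^2$ meets all its rich subsets. Then $X_0=\bigcup_i(S_i\cup Z_i)$ meets every rich subset of $U$, and has at most $9k^2$ vertices in each block. The bags $X_0\cap(Y_{i-1}\cup Y_i\cup Y_{i+1}\cup Y_{i+2})$ show that $X_0$ is $36k^2$-thin.
\end{proof}

\subsection{Constructing the Layers}
\begin{proof}[Proof of Lemma~\ref{lem:layers}]
Let $m$ be the least positive integer such that
\[m\ge36k^2d+2k+1,\qquad\text{where } d=5\,(h+2+\lceil\log_2m\rceil).\]
Then $m=O(k^2(h+\log k))$. Since $(4/3)^5>4$, we also have $(4/3)^d\ge m^2\,4^{h+2}$.

A {\em transit} of a set $D\subseteq V$ is a nonempty path inside $D$ that is obtained from some $P_{u,v}$ with $u,v\in N(D)$ by deleting $u$ and $v$. There are at most $\binom{|N(D)|}{2}$ transits, and they belong to $\cP$. By consistency,
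\begin{equation}\label{eq:transit}
\text{if $Q\in\cP$ has no end in $D$, its maximal subpaths inside $D$ are transits of $D$.}
\end{equation}

\medskip\noindent{\bf 1. The sets.}
We construct $K_0\subseteq L_0\subseteq K_1\subseteq L_1\subseteq\cdots$ so that every component $D$ of $G-K_i$ has $|N(D)|\le m$. Let $K_0$ be a single vertex. Given $K_i$, obtain $L_i$ by adding the vertices of all transits of all components of $G-K_i$. In particular $L_0=K_0$.

For a component $D$ of $G-K_i$, let $A_D=N(D)\cup(D\cap L_i)$. This is the union of at most $m+\binom m2\le m^2$ members of $\cP$. Let $U$ be a component of $G-L_i$ inside $D$, so that $N(U)\subseteq A_D$. By Lemma~\ref{lem:minor}, $U$ is not $d$-rich with respect to $A_D$. Take the set given by Lemma~\ref{lem:thin}, and add an arbitrary vertex of $U$ to it and to all its bags. The result is a nonempty set $X_U$ that is $(36k^2d+1)$-thin in $U$. Put
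\[K_{i+1}=L_i\cup\bigcup_UX_U,\]
where $U$ ranges over all components of $G-L_i$. A component of $G-K_{i+1}$ inside $U$ has at most $36k^2d+1$ neighbors in $X_U$, fewer than $2k$ in $A_D$, and no others. So it has at most $m$ neighbors, as required.

The sets $K_i$ grow strictly until they equal $V$. If $u,v\in L_i\subseteq K_{i+1}$, then $P_{u,v}$ lies in $L_{i+1}$ by \eqref{eq:transit}. This proves (i).

\medskip\noindent{\bf 2. The partition.}
The layer $L_0$ is a single vertex. For $i\ge0$, the layer $L_{i+1}\setminus L_i$ consists of the sets $X_U$ and the transits of the components of $G-K_{i+1}$. Let $\Gamma$ be the graph on this layer formed by the edges of these transits, and by all edges of $G$ within the layer that have an end in some $X_U$.

For a component $C$ of $G-K_{i+1}$, let $\Gamma_C$ be the union of its transits, of which there are at most $m^2/2$. A vertex of degree at least three in $\Gamma_C$ is an end of the common subpath of two transits. So there are at most $m^4/4$ such vertices, and deleting them leaves disjoint paths and cycles. Hence $\Gamma_C$ has a path decomposition with bags of size at most $m^4/4+3$. For $C\subseteq U$, insert it at a bag of $X_U$ that contains $N(C)\cap X_U$. Concatenating over all $U$ gives a path decomposition of $\Gamma$ with bags of size at most $m^4/4+3+m\le m^4$. We partition the layer by applying Lemma~\ref{lem:pw} to $\Gamma$.

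\medskip\noindent{\bf 3. Counting parts.}
Let $Q\in\cP$, and let $Q'$ be its subpath from its first to its last vertex in $K_{i+1}$, which is empty if there is no such vertex. By \eqref{eq:transit}, $Q'$ can meet the layer only in those components $D$ of $G-K_i$ that contain an end of $Q'$. For each of these at most two components, $A_D$ is the union of at most $m^2$ members of $\cP$. So the vertices of $Q'$ in $D\setminus L_i$ form at most $m^2+1$ maximal subpaths. These are paths of $\Gamma$, by \eqref{eq:transit} applied to the components of $G-K_{i+1}$.

The rest of $Q$ lies in at most two components $C$ of $G-K_{i+1}$. Inside such a component the layer is the union of at most $m^2$ transits, and each meets $Q$ in a common subpath or not at all. Altogether, the vertices of $Q$ in the layer are covered by at most $4m^2+2$ members of $\cP$ that are paths of $\Gamma$. This proves (ii) with $b=115\,m^{16}(4m^2+2)$.
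\end{proof}

\section{Lower Bounds}\label{sec:lower}
\begin{theorem}\label{thm:lower}
If a connected graph $G$ has an $H_h$-minor with $h\ge4$, then $\Delta(G)\ge\Omega(\sqrt{h/\log h})$.
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}. As $H_h$ is cubic, a graph with an $H_h$-minor contains a subdivision of $H_h$. By Proposition~\ref{prop:top}, it therefore suffices to construct one path system in $H_h$.

The idea is as follows. The whole rim will belong to the system, and its two ends are neighbors of $o$. This forces some subtree to sit above a very short piece of the rim. Paths that go around through $o$ keep every vertex of this subtree far from that piece. Siblings in the subtree are routed through the rim, so they must be far from each other. This makes the descending paths of the subtree too long.

\subsection{The Path System}
Let $a_1,\dots,a_n$ be the rim of $H_h$, where $n=2^h$. Call all other vertices, including $o$, {\em inner}. By {\em the tree} we mean $T_h$ with $o$ added as the parent of its root. Define
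\[R_{a_i}=\begin{cases}(o,a_1,a_2,\dots,a_i)& i\le n/2,\\ (o,a_n,a_{n-1},\dots,a_i)& i>n/2.\end{cases}\]
For an inner vertex $x$ and a rim vertex $a$ we consider two routes. The {\em high route} ascends from $x$ to $o$ and then follows $R_a$. The {\em low route} descends from $x$ to the leaf below $x$ that is nearest to $a$ along the rim, and then follows the rim to $a$.

Put $s=\lfloor h/2\rfloor$. For each vertex $z$ of height $s$, let $S_z$ be the set of inner vertices of its subtree, including $z$, and let $J_z$ be the set of leaves of this subtree. Define $\cP$ by three rules.
\begin{enumerate}
\item Two rim vertices are joined along the rim.
\item An inner vertex $x$ is joined to a rim vertex $a$ by the low route if $x\in S_z$ and $R_a$ meets $J_z$, for some $z$. Otherwise they are joined by the high route.
\item Two inner vertices $x,y$ are joined in the tree, unless they lie in the same $S_z$ and neither is an ancestor of the other. In that case, say with $x$ to the left of $y$, we descend from $x$ to its rightmost leaf, follow the rim to the leftmost leaf of $y$, and ascend to $y$.
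\end{enumerate}

\begin{lemma}
The path system $\cP$ is consistent.
\end{lemma}
\begin{proof}
Segments of the rim belong to $\cP$, and so do descending paths between inner vertices. We check all other subpaths.

Consider a high route from $x$ to $a$ in $\cP$, and its subpath from an inner vertex $x'$ to a rim vertex $a'$. This subpath is a high route, and $R_{a'}\subseteq R_a$. If $x'\in S_z$, then $x\in S_z$ too, so $R_a$ misses $J_z$, and so does $R_{a'}$. Thus rule 2 selects this subpath.

Consider a low route from $x\in S_z$ to $a$ in $\cP$, which reaches the rim at $b\in J_z$. Take its subpath from an inner vertex $x'$ to a rim vertex $a'$. The leaf below $x'$ that is nearest to $a'$ is again $b$, so this subpath is a low route. The rim vertices $c$ for which $R_c$ meets $J_z$ form an interval. It contains $a$ and $b$, and hence $a'$. Again rule 2 selects the subpath.

Next, suppose that the tree path between inner vertices $x,y$ contains two vertices of one $S_z$, neither an ancestor of the other. Then its highest vertex lies in $S_z$ and is not an end, so $x,y$ fall under the exception in rule 3. Hence subpaths of the tree paths selected by rule 3 are selected as well.

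Finally, take an exceptional path of rule 3. Every inner vertex on its descent has the same rightmost leaf as $x$, and every inner vertex on its ascent has the same leftmost leaf as $y$. So rule 3 selects the subpath between two such vertices on opposite sides. A subpath from an inner vertex to a rim vertex $a$ is a low route with $a\in J_z$, and rule 2 selects it.
\end{proof}

\subsection{Its Distortion}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\rho$ be a metric with $\rho(P_{u,v})\le\alpha\rho(u,v)$ for all $u,v$. Each half of $T_h$ has $M=2^{h-s-1}$ vertices of height $s$. We may assume that $M-1\ge4\alpha^2$, since otherwise $\alpha$ is exponentially large in $h$.

By symmetry, assume that $\sigma:=\rho(o,a_1)\ge\rho(o,a_n)$. The rim is $P_{a_1,a_n}$, so its length is at most $2\alpha\sigma$. For each $z$ of height $s$ in the left half, other than the leftmost one, consider the rim segment formed by $J_z$ and the vertex just before it. These $M-1$ segments are edge-disjoint, so one of them has length at most
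\[\frac{2\alpha\sigma}{M-1}\le\frac{\sigma}{2\alpha}.\]
Fix the corresponding $z$, and let $c$ be the rim vertex just before $J_z$.

The path $R_c$ misses $J_z$. So for every $x\in S_z$ the path $P_{x,c}$ is a high route. It contains $P_{z,c}$, which in turn contains the edge $oa_1$. With $\tau=\rho(P_{z,c})\ge\sigma$ and $f(x)=\rho(x,c)$, we obtain
\begin{equation}\label{eq:f}
f(z)\le\tau,\qquad f(x)\ge\tau/\alpha\quad\text{for all }x\in S_z.
\end{equation}
For $x\in S_z$ and $a\in J_z$ we have $\rho(a,c)\le\sigma/(2\alpha)\le f(x)/2$, and therefore
\begin{equation}\label{eq:leaf}
\tfrac12f(x)\le\rho(x,a)\le\tfrac32f(x).
\end{equation}
Let $g(x)$ be the average length of the descending paths from $x\in S_z$ to the leaves below it. These paths belong to $\cP$ by rule 2, so \eqref{eq:leaf} gives
\begin{equation}\label{eq:g}
\tfrac12f(x)\le g(x)\le\tfrac32\alpha f(x).
\end{equation}

Now let $x\in S_z$ have height at least two, with children $y,y'$. The path $P_{y,y'}$ visits $J_z$. By \eqref{eq:leaf} and \eqref{eq:g},
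\[\rho(x,y)+\rho(x,y')\ \ge\ \rho(y,y')\ \ge\ \frac{\rho(P_{y,y'})}{\alpha}\ \ge\ \frac{f(y)+f(y')}{2\alpha}\ \ge\ \frac{g(y)+g(y')}{3\alpha^2}.\]
Writing $\beta=3\alpha^2$, we conclude that
\[g(x)=\frac{\rho(x,y)+g(y)+\rho(x,y')+g(y')}{2}\ \ge\ \Big(1+\frac1\beta\Big)\frac{g(y)+g(y')}{2}.\]
By \eqref{eq:f} and \eqref{eq:g}, we have $g\ge\tau/(2\alpha)$ at height one, while $g(z)\le\frac32\alpha\tau$. Hence
\[\Big(1+\frac1\beta\Big)^{s-1}\le\beta .\]
This gives $s-1\le2\beta\ln\beta$, and so $\alpha=\Omega(\sqrt{h/\log h})$.
\end{proof}

\section{Classes of Bounded Distortion}\label{sec:classes}
Let $\cG_t$ be the class of connected graphs $G$ with $\Delta(G)\le t$. We can now address the questions of \cite{CL26} about this class.

\begin{corollary}\label{cor:Gt}
For every $t\ge1$, the class $\cG_t$ is closed under taking connected topological minors. For $t\ge2$, its members have treewidth at most $t^{O(t^2)}$, and all their connected minors lie in $\cG_{t'}$ with $t'=t^{O(t^2)}$.
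\end{corollary}
\begin{proof}
The first statement is Proposition~\ref{prop:top}. By Theorem~\ref{thm:lower}, there is $h=O(t^2\log t)$ such that the members of $\cG_t$, and hence their minors, have no $H_h$-minor. Since $|V(H_h)|=t^{O(t^2)}$, the rest follows from \ref{F:grid} and Theorem~\ref{thm:upper}.
\end{proof}

There is also a gap in the possible growth rates. A class closed under connected topological minors either has bounded distortion or contains every $H_h$. In the second case it has $n$-vertex members of distortion $\Omega(\sqrt{\log n/\log\log n})$ for every large power $n$ of two. For instance, $K_4$ is a Halin graph, so the distortion is bounded at treewidth two, whereas it is unbounded at treewidth three.

Let $h(G)$ be the largest $h$ for which $G$ has an $H_h$-minor. When $h=h(G)\ge4$, our results give
\[\Omega\big(\sqrt{h/\log h}\big)\le\Delta(G)\le2^{O(h)}.\]
Both types of growth occur. For graphs of bounded treewidth, Theorem~\ref{thm:upper} shows that $\Delta(G)=h^{\Theta(1)}$. For complete graphs, the lower bound of \cite{CL26} shows that $\Delta(G)=2^{\Theta(h)}$. In particular, the polynomial dependence on $|V(H)|$ in Theorem~\ref{thm:upper} is necessary.

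A {\em partial} consistent path system is a family of paths, any two of which agree between any two common vertices. Its distortion is defined as before. In the exact theory, partial and full systems single out different graphs \cite{CL}. For bounded distortion this difference disappears.

\begin{corollary}
The partial consistent path systems on a class of connected graphs have bounded distortion if and only if the class excludes some Halin graph as a minor.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{thm:main}. Conversely, by Observation~\ref{obs:halin} the class excludes some $H_h$. Given a partial system in a member $G$, add a vertex $w$ adjacent to all others. If $u,v$ lie on a path of the system, let $P_{u,v}$ be the subpath between them. Join all other pairs in $G$ by $(u,w,v)$, and join $w$ to each vertex by an edge. This is a consistent path system that contains the given one.

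The graph $H_{h+3}$ contains two disjoint copies of $B_{h+2}$, each with an $H_h$-minor. If the enlarged graph had an $H_{h+3}$-minor, one of these would avoid $w$, which is impossible. Theorem~\ref{thm:upper} now bounds the distortion in terms of $h$.
\end{proof}

\section{Open Questions}
Corollary~\ref{cor:Gt} gives closure under minors only after $t$ is increased. The exact form of this question from \cite{CL26} remains unsettled.
\begin{open}
Can contracting an edge increase $\Delta(G)$?
\end{open}
We made no attempt to optimize the exponents in Section~\ref{sec:upper}.
\begin{open}
Is $\Delta(H_h)=h^{1/2+o(1)}$? What is the best exponent in the bound $\Delta(G)\le|V(H)|^{O(1)}$ for graphs that exclude a Halin graph $H$?
\end{open}
A path system is {\em neighborly} if every edge of the graph is one of its paths. Every consistent system is neighborly in the subgraph that it uses. So for classes closed under connected subgraphs, Theorem~\ref{thm:main} holds for neighborly systems as well.
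\begin{open}
Which classes closed under connected induced subgraphs have bounded distortion for all neighborly consistent path systems?
\end{open}

\end{document}
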